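\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{a4wide,amsmath}
\usepackage{mathrsfs}
\usepackage{amsthm}
\numberwithin{equation}{section}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\redel}{\mathop{\textup{Re}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Dop}{\mathcal{D}}
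\newcommand{\dat}{\mathfrak{d}}

\begin{document}
\title[Lipschitz stability for polyharmonic conductivities]{Nonlinear Calder\'on problem: Lipschitz stability for infinite-dimensional classes of polyharmonic conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear Calder\'on problem in a bounded simply connected $C^{1,\alpha}$ domain in the plane. We prove Lipschitz stability for polyharmonic conductivities of any fixed order, with ellipticity as the only a priori bound. The $L^2$ distance of two such conductivities is controlled by the Hilbert--Schmidt distance of their Neumann-to-Dirichlet maps, and the $L^\infty$ distance by the distance in the natural operator norm. No sign condition, smallness or continuity up to the boundary is assumed. Stability on the full polyharmonic spaces was previously known for the linearisation at the unit conductivity. Our estimates follow from a general inequality that also covers the linearisation at variable conductivities, a scale of Schatten norms, and all perturbations satisfying a Bernstein-type inequality.
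\end{abstract}
\maketitle

{\narrower\noindent Keywords: Calder\'on problem, Lipschitz stability, polyharmonic functions, Carleman estimate.\par\smallskip
\noindent 2020 Mathematics Subject Classification: 35R30, 35R25.\par}

\section{Introduction} \label{sec:intro}

\subsection{Calder\'on problem and its linearisation}

Throughout, $\Omega\subset\R^2\simeq\C$ is bounded, simply connected and of class $C^{1,\alpha}$, with $0<\alpha<1$. The subscript $\diamond$ marks spaces of mean-free functions on the boundary. Given a real $\gamma$ that is bounded above and below by positive constants, and a current $f\in H^{-1/2}_\diamond(\partial\Omega)$, let $u_f^\gamma\in H^1(\Omega)$ be the solution with mean-free trace of
\begin{equation*}
\nabla\cdot(\gamma\nabla u)=0 \text{ in }\Omega,\qquad \gamma\partial_\nu u=f\text{ on }\partial\Omega.
\end{equation*}
Calder\'on's problem \cite{Calderon} asks for $\gamma$ given the Neumann-to-Dirichlet (ND) map $\Lambda(\gamma)f=u_f^\gamma|_{\partial\Omega}$.

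We treat this problem and its linearisations together. For two conductivities $\gamma_1,\gamma_2$ and $\eta\in L^\infty(\Omega)$, define $T\eta$ by
\begin{equation} \label{eq:T}
\inner{(T\eta)f,g}=-\int_\Omega\eta\,\nabla u_f^{\gamma_1}\cdot\overline{\nabla u_g^{\gamma_2}}\,\di x.
\end{equation}
The weak formulations of the two boundary value problems give
\begin{equation} \label{eq:Aless}
T(\gamma_1-\gamma_2)=\Lambda(\gamma_1)-\Lambda(\gamma_2).
\end{equation}
If $\gamma_1=\gamma_2=\gamma$, then $T$ is the Fr\'echet derivative $D\!\Lambda(\gamma)$.

Let $F=D\!\Lambda(1)$ in the unit disk $D$, and let $\mathcal{W}_K=\{\eta\in L^2(D)\mid\Delta^{K+1}\eta=0\}$. Garde and Hyv\"onen \cite[Theorem~1.4]{GH24} proved that
\begin{equation} \label{eq:linear}
\norm{\eta}_{L^2(D)}\leq C_K\norm{F\eta}_{\mathscr{L}_{\textup{HS}}(L^2_\diamond(\partial D))}
\end{equation}
for those $\eta\in\mathcal{W}_K$ whose Zernike coefficients obey a sign condition; here $\mathscr{L}_{\textup{HS}}$ stands for the Hilbert--Schmidt operators. In \cite{GH26} they removed the sign condition and found the optimal constant $C_K=\sqrt{\pi/(2h_K)}$, where $h_K$ is the least eigenvalue of the Hilbert matrix of size $K+1$. This settles the linearised problem at the unit conductivity. The following special case of our results is the counterpart of \eqref{eq:linear} for the nonlinear problem.

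\begin{corollary} \label{coro:main}
Let $K\in\N_0$ and $\lambda\geq1$. There is $C=C(\Omega,K,\lambda)$ such that
\begin{align}
\norm{\gamma_1-\gamma_2}_{L^2(\Omega)}&\leq C\norm{\Lambda(\gamma_1)-\Lambda(\gamma_2)}_{\mathscr{L}_{\textup{HS}}(L^2_\diamond(\partial\Omega))}, \label{eq:HS}\\[1mm]
\norm{\gamma_1-\gamma_2}_{L^\infty(\Omega)}&\leq C\norm{\Lambda(\gamma_1)-\Lambda(\gamma_2)}_{\mathscr{L}(H^{-1/2}_\diamond(\partial\Omega),H^{1/2}_\diamond(\partial\Omega))} \label{eq:op}
\end{align}
whenever $\Delta^{K+1}\gamma_i=0$ and $\lambda^{-1}\leq\gamma_i\leq\lambda$ in $\Omega$ for $i=1,2$.
\end{corollary}

For $\lambda>1$ these classes are infinite-dimensional. Their union over $K$ and $\lambda$ contains every polynomial that is positive on $\overline\Omega$, so it is dense in the continuous conductivities.

\subsection{Main results}

For $2\leq s\leq\infty$, let $\norm{A}_{\mathscr{S}_s}$ be the Schatten $s$-norm of an operator
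\begin{equation*}
A:H_\diamond^{-t}(\partial\Omega)\to H_\diamond^{t}(\partial\Omega),\qquad t=\tfrac12-\tfrac1s,
\end{equation*}
with $s=\infty$ meaning the operator norm. The choices $s=2$ and $s=\infty$ give the norms in \eqref{eq:HS} and \eqref{eq:op}.

We formulate the basic inequality in $D$. Put
\begin{equation*}
\rho(z)=1-\abs{z}^2\qquad\text{and}\qquad\sigma_a(z)=\frac{a-z}{1-\overline{a}z},\quad a\in D.
\end{equation*}
Let $\mathcal{G}(\lambda,M)$ be the set of $\gamma\in C^2(D)$ satisfying
\begin{equation} \label{eq:class}
\lambda^{-1}\leq\gamma\leq\lambda\qquad\text{and}\qquad\rho\abs{\nabla\gamma}+\rho^2\abs{\nabla^2\gamma}\leq M.
\end{equation}
For $\eta\in C^1(D)$ we use the local maximal function
\begin{equation*}
\eta^*(a)=\sup\bigl\{\abs{\eta(z)}+\rho(z)\abs{\nabla\eta(z)}\bigm|\abs{\sigma_a(z)}<\tfrac12\bigr\}.
\end{equation*}

\begin{theorem} \label{thm:main1}
Let $\lambda,M\geq1$, $s\in[2,\infty]$ and $\varepsilon>0$. There is $C=C(\lambda,M,s,\varepsilon)$ such that
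\begin{equation} \label{eq:main}
\norm{\eta}_{L^s(D)}\leq C\norm{T\eta}_{\mathscr{S}_s}+\varepsilon\norm{\eta^*}_{L^s(D)}
\end{equation}
for all $\gamma_1,\gamma_2\in\mathcal{G}(\lambda,M)$ and all real-valued $\eta\in C^1(D)\cap L^\infty(D)$.
\end{theorem}

Hence Lipschitz stability holds on every set of perturbations that satisfies a Bernstein-type inequality
\begin{equation} \label{eq:Bernstein}
\norm{\eta^*}_{L^s(D)}\leq M'\norm{\eta}_{L^s(D)}
\end{equation}
with a fixed $M'$. Polyharmonic functions are an example, which gives our second main result.

\begin{theorem} \label{thm:main2}
Let $K\in\N_0$, $\lambda,M\geq1$ and $s\in[2,\infty]$. There is $C=C(\Omega,K,\lambda,M,s)$ with the following property. If $\gamma_1,\gamma_2\in C^2(\Omega)$ satisfy \eqref{eq:class} with $\operatorname{dist}(\,\cdot\,,\partial\Omega)$ in place of $\rho$, then
\begin{equation*}
\norm{\eta}_{L^s(\Omega)}\leq C\norm{T\eta}_{\mathscr{S}_s}
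\end{equation*}
for all $\eta\in L^\infty(\Omega)$ with $\Delta^{K+1}\eta=0$. In particular, if $\Delta^{K+1}(\gamma_1-\gamma_2)=0$, then
\begin{equation*}
\norm{\gamma_1-\gamma_2}_{L^s(\Omega)}\leq C\norm{\Lambda(\gamma_1)-\Lambda(\gamma_2)}_{\mathscr{S}_s}.
\end{equation*}
\end{theorem}

Taking $\gamma_1=\gamma_2$ gives Lipschitz stability for the linearisation at any such conductivity. For $\gamma_1=\gamma_2=1$ and $s=2$ one recovers \eqref{eq:linear} on all of $\mathcal{W}_K$, though not its optimal constant, since polynomials are dense in $\mathcal{W}_K$ and $F$ is bounded \cite{GH24,Bisch}.

\subsection{Comments on the main results}

In the plane, the ND map determines any bounded and uniformly positive conductivity \cite{Astala}; see \cite{Nachman,Brown} for earlier results. Stability is in general no better than logarithmic \cite{Alessandrini88,Mandache}, so the last term in \eqref{eq:main} cannot be dropped. Lipschitz stability is well understood for finite-dimensional families, see e.g.\ \cite{AV,Bourgeois,Harrach}.

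The closest earlier result for the nonlinear problem is by Garde, Hirvensalo and Hyv\"onen \cite{GHH}. It applies in every dimension, to conductivities that are continuous up to the boundary. It combines the boundary estimate of \cite{SU88} with a bound for $\gamma_1-\gamma_2$ by its boundary values. That bound comes either from a maximum principle, which gives \eqref{eq:op} for continuous harmonic conductivities, or from decay and non-cancellation conditions on the coefficients of $\gamma_1-\gamma_2$. For $K\geq1$, Corollary~\ref{coro:main} cannot be reached in this way. Indeed, $\rho w$ is biharmonic and vanishes on $\partial D$ for every harmonic polynomial $w$. Moreover, the bounded biharmonic function $\rho\redel\sum_n2^nz^{2^n}$ has no continuous extension to $\overline{D}$.

Our constants are not explicit, because two steps use compactness. For $\Omega=D$ and $\lambda>1$, differentiation at $\gamma=1$ shows that the constant in \eqref{eq:HS} is at least the optimal constant in \eqref{eq:linear}. It therefore grows at least exponentially in $K$ \cite{GH26}. We do not prove a matching upper bound. The proof is two-dimensional, as it uses conformal invariance and unique continuation for measurable coefficients.

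The method is as follows. M\"obius invariance reduces \eqref{eq:main} to an estimate at the origin. Near $\partial D$ we have no $L^4$ bound for the gradients of solutions, so the boundary layer cannot simply be estimated by $\norm{\eta}_{L^2}$. We therefore introduce the local size of the form \eqref{eq:T} as a second unknown and estimate it together with $\eta$. A Carleman estimate with a linear weight shows that a certain functional is small on all solutions with a prescribed exponential growth. Patching these bounds over all directions shows that it is small on every fixed solution.

Several ingredients are borrowed. The passage to first order complex equations follows \cite{Brown,Astala}, and linear exponential weights go back to \cite{Calderon,SU87}. The patching is modelled on P\'olya's description of an analytic functional by its growth on exponentials \cite{Polya}; a large circle of complex frequencies is also used, in a different way, in \cite{LNV}. We use Lax's duality between Runge approximation and unique continuation \cite{Lax}. Testing Schatten norms on M\"obius translates is familiar from Toeplitz operators \cite{Luecking}. The role of hyperbolic geometry in the linearised problem is explained in \cite{Berenstein,Lionheart}.

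\subsection{Article structure}
Section~\ref{sec:reduction} derives Theorem~\ref{thm:main2} and Corollary~\ref{coro:main} from Theorem~\ref{thm:main1} and fixes the notation. Section~\ref{sec:layer} deals with the boundary layer, section~\ref{sec:carleman} with the Carleman estimate, and section~\ref{sec:interior} with the resulting interior bound. Theorem~\ref{thm:main1} is proved in section~\ref{sec:proof}.

\section{Reduction to the unit disk} \label{sec:reduction}

\subsection{Proofs of Theorem~\ref{thm:main2} and Corollary~\ref{coro:main}}

A Riemann map $\Phi:D\to\Omega$ extends to a $C^1$ diffeomorphism of the closures \cite[Chapter~3]{Pommerenke}, and $\rho\abs{\Phi''}$ is bounded by Cauchy's estimate. Thus $\gamma_i\circ\Phi\in\mathcal{G}(\lambda,CM)$. The integral in \eqref{eq:T} is unchanged if $\gamma_i$, $\eta$ and the solutions are composed with $\Phi$, and the currents are then transformed by $f\mapsto\abs{\Phi'}(f\circ\Phi)$; cf.~\cite[section~2]{GH24}. For $0\leq t\leq\frac12$ this map is an isomorphism between the $H^{-t}_\diamond$ spaces, being dual to a bi-Lipschitz change of variables in $H^t/\C$. Hence the $L^s$ and $\mathscr{S}_s$ norms on the two domains are equivalent.

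If $\Delta^{K+1}\eta=0$ and $d=\operatorname{dist}(x,\partial\Omega)$, interior elliptic estimates give
\begin{equation} \label{eq:poly}
\abs{\eta(x)}+d\abs{\nabla\eta(x)}+d^2\abs{\nabla^2\eta(x)}\leq C(K)\,d^{-2}\int_{\abs{x'-x}<d/2}\abs{\eta(x')}\,\di x'.
\end{equation}
So $(\eta\circ\Phi)^*(a)$ is bounded by a constant times the average of $\abs{\eta\circ\Phi}$ over a hyperbolic disk of fixed radius about $a$. Such averaging is bounded on $L^s(D)$, and thus $\eta\circ\Phi$ satisfies \eqref{eq:Bernstein}. Theorem~\ref{thm:main1} with $\varepsilon=1/(2M')$ now gives Theorem~\ref{thm:main2} for real $\eta$. The complex case follows since $T\eta$ and $T\overline\eta$ have equal norms, and the last assertion follows from \eqref{eq:Aless}.

By \eqref{eq:poly}, the conductivities in Corollary~\ref{coro:main} satisfy the hypothesis of Theorem~\ref{thm:main2} with $M=M(K,\lambda)$. This proves the corollary. \hfill\qed

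\subsection{Conjugate formulation}

From now on we work in $D$ and abbreviate $\norm{\,\cdot\,}_q=\norm{\,\cdot\,}_{L^q(D)}$. Constants implied by $\lesssim$ and $\asymp$ depend only on $\lambda$ and $M$ unless stated otherwise. Solutions and currents are real-valued, and vector fields are identified with complex functions. We write $\nabla^\perp=(-\partial_2,\partial_1)$.

For a mean-free $f$, let $v_f^\gamma$ be the solution of $\nabla\cdot(\gamma\nabla v)=0$ whose tangential derivative on $\partial D$ is $\partial_\theta v=f$; it is unique up to a constant. Then $\gamma\nabla^\perp u_f^\gamma=\nabla v_f^{1/\gamma}$. We replace $\gamma_i$ by $1/\gamma_i$ and $\eta$ by $-\eta/(\gamma_1\gamma_2)$. This changes $M$, $\abs{\eta}$ and $\eta^*$ by bounded factors only. It is therefore enough to prove Theorem~\ref{thm:main1} with $T$ redefined by
\begin{equation*}
\inner{(T\eta)f,g}=b(v_f^{\gamma_1},v_g^{\gamma_2}),\qquad b(u,w)=\int_D\eta\,\nabla u\cdot\nabla w\,\di x.
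\end{equation*}
We may assume that $\eta^*\in L^s(D)$.

A number is called \emph{dyadic} if it equals $2\pi2^{-n}$ for some $n\in\N$. For a dyadic $h$, let $\mathcal{P}_h$ be the partition of $\partial D$ with the nodes $\e^{\I jh}$. A \emph{step current} is a mean-free function that is constant on each arc of some $\mathcal{P}_h$. Let $\mathcal{N}_h(\gamma)$ consist of the solutions $v_f^\gamma$ for the step currents on $\mathcal{P}_h$. These spaces increase as $h$ decreases, and so does the size of the corresponding data,
\begin{equation*}
\dat_h=\sup\bigl\{\abs{b(v,w)}\bigm|v\in\mathcal{N}_h(\gamma_1),\ w\in\mathcal{N}_h(\gamma_2),\ \norm{\nabla v}_2,\norm{\nabla w}_2\leq1\bigr\}.
\end{equation*}

\subsection{Potentials}

For a pair of real functions $H=(V,W)$, let $\Dop H=\gamma\nabla V+\nabla^\perp W$. Every $G\in L^2(D;\R^2)$ can be written uniquely as $G=\Dop H$ with $V\in H^1_0(D)$, $W\in H^1(D)$ and $\int_{\partial D}W\,\di\theta=0$. Indeed, one first solves $\nabla\cdot(\gamma\nabla V)=\nabla\cdot G$. We call $H$ the \emph{potential} of $G$. If $v$ is a solution with a Lipschitz trace, then
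\begin{equation} \label{eq:Green}
\int_D\Dop H\cdot\nabla v\,\di x=\int_{\partial D}W\partial_\theta v\,\di\theta.
\end{equation}
We say that $G$ \emph{annihilates} $\mathcal{N}_h(\gamma)$ if this vanishes for all $v\in\mathcal{N}_h(\gamma)$. This happens exactly when $W$ has zero mean on each arc of $\mathcal{P}_h$.

Testing with $\omega^2V$, for a Lipschitz function $\omega$, gives Caccioppoli's inequality
\begin{equation} \label{eq:Cacc}
\norm{\omega\nabla H}_2\lesssim\norm{\omega\Dop H}_2+\norm{V\nabla\omega}_2.
\end{equation}
If $H$ is of class $H^1$ and $\Dop H=0$ in a connected open set, then $V+\I W$ is quasiregular there, even for a merely measurable elliptic $\gamma$. It is thus constant or has isolated zeros \cite[Chapters~5 and~16]{AIM}. Extending by zero, we see that $H\equiv0$ if its trace vanishes on a smooth boundary arc. We refer to these facts as \emph{unique continuation}.

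Finally, let $\kappa=\dbar\gamma/(2\gamma)$ and $\widehat{H}=\gamma^{1/2}V+\I\gamma^{-1/2}W$. Since $\Dop H=2(\gamma\dbar V+\I\dbar W)$,
\begin{equation} \label{eq:Vekua}
\dbar\widehat{H}-\kappa\overline{\widehat{H}}=\tfrac12\gamma^{-1/2}\Dop H,\qquad\text{where}\quad\rho\abs{\kappa}+\rho^2\abs{\nabla\kappa}\lesssim1
\end{equation}
for $\gamma\in\mathcal{G}(\lambda,M)$. Similarly, a real solution of $\nabla\cdot(\gamma\nabla v)=0$ satisfies
\begin{equation} \label{eq:Vekua2}
\dbar(\gamma^{1/2}\partial v)=-\overline{\kappa}\;\overline{\gamma^{1/2}\partial v}.
\end{equation}

\section{The boundary layer} \label{sec:layer}

Let $\delta$ be a small dyadic number. For $A>0$ and $j=1,\dots,2\pi/\delta$, define
\begin{equation*}
L_\delta=\{\e^{-\delta}<\abs{z}<1\},\qquad AQ_j=\{\e^{-d+\I\theta}\mid0<d<A\delta,\ \abs{\theta-j\delta}<A\delta\},\qquad a_j=\e^{-\delta+\I j\delta}.
\end{equation*}
The \emph{base} of the box $AQ_j$ is its side on $\partial D$. Choose smooth functions $0\leq\chi_j\leq1$ on $\overline{D}$ that vanish in $D\setminus2Q_j$ and satisfy $\abs{\nabla\chi_j}\lesssim\delta^{-1}$, such that $\chi=\sum_j\chi_j$ equals one on $L_\delta$.

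\subsection{The local size of the form}

We call $G$ a \emph{$\gamma$-source} of $u$ if $\nabla\cdot(\gamma\nabla u)=\nabla\cdot G$. By Meyers' theorem \cite{Meyers}, there is $m>2$, depending only on $\lambda$, such that $\norm{\nabla u}_m\lesssim\norm{G}_m$ whenever $u\in H_0^1(D)$ has the $\gamma$-source $G$. We fix exponents $p$ and $r$ with
\begin{equation} \label{eq:exponents}
\frac32<p<2,\qquad\beta=1-\frac1p-\frac1m>0,\qquad r>\max\Bigl\{m,\frac3\beta\Bigr\}.
\end{equation}
For a vector field $G$, let
\begin{equation*}
\norm{G}_{r,a}=\Bigl(\int_D\abs{G}^r\abs{\sigma_a'}^{2-r}\,\di x\Bigr)^{1/r}.
\end{equation*}
This is the $L^r(D)$ norm of the pullback of $G$, viewed as a one-form, by $\sigma_a$. Define
\begin{equation*}
X(a)=\sup\abs{b(u,w)}\qquad\text{and}\qquad Z(a)=X(a)+\norm{\eta^*\circ\sigma_a}_p,
\end{equation*}
where the supremum is over $u,w\in H_0^1(D)$ having, respectively, a $\gamma_1$-source and a $\gamma_2$-source of $\norm{\,\cdot\,}_{r,a}$-norm at most one.

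The energy estimate gives $X\lesssim\norm{\eta}_\infty$. If $\gamma_1$, $\gamma_2$ and $\eta$ are composed with an automorphism of $D$, then so are $\eta^*$, $X$ and $Z$. The ratio $\abs{\sigma_a'}/\abs{\sigma_{a'}'}$ is controlled by the hyperbolic distance between $a$ and $a'$. Hence $X$ and $Z$ are continuous, and they vary by a bounded factor on sets of bounded hyperbolic diameter. Using also $\abs{\sigma_a(z)}=\abs{\sigma_z(a)}$, we get
\begin{equation} \label{eq:Z}
\abs{\eta}+\rho\abs{\nabla\eta}\lesssim Z,\qquad Z(a)\lesssim\rho(a)^{-2/p}\norm{Z}_p,\qquad\sum_j\delta^2Z(a_j)^p\lesssim\norm{Z}_p^p.
\end{equation}

If $u\in H^1(4Q_j)$ has a source $G$ in $4Q_j$ and a Lipschitz trace on its base, we write
\begin{equation*}
[u]_j=\norm{\nabla u}_{L^2(4Q_j)}+\delta^{1-2/r}\norm{G}_{L^r(4Q_j)}+\delta\norm{\partial_\theta u}_{L^\infty(\text{base of }4Q_j)}.
\end{equation*}

\begin{lemma} \label{lemma:box}
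If $u$ has a $\gamma_1$-source and $w$ has a $\gamma_2$-source in $4Q_j$, then
\begin{equation*}
\Bigl|\int_D\chi_j\eta\,\nabla u\cdot\nabla w\,\di x\Bigr|\lesssim Z(a_j)[u]_j[w]_j.
\end{equation*}
\end{lemma}
\begin{proof}
Extend the trace of $u$ to a function $g$ on $4Q_j$ that is constant along radii. Then $\chi_j\nabla u=\nabla u_0+E$, where
\begin{equation*}
u_0=\chi_j(u-g)\in H_0^1(D)\qquad\text{and}\qquad E=\chi_j\nabla g-(u-g)\nabla\chi_j.
\end{equation*}
The Poincar\'e--Sobolev inequality gives $\delta^{1-2/r}\norm{E}_r\lesssim[u]_j$. For $\zeta\in H_0^1(D)$,
\begin{equation*}
\int_D\gamma_1\nabla u_0\cdot\nabla\zeta\,\di x=\int_D(\chi_jG-\gamma_1E)\cdot\nabla\zeta\,\di x+\int_D\zeta\,(G-\gamma_1\nabla u)\cdot\nabla\chi_j\,\di x.
\end{equation*}
As $\norm{\zeta}_{L^2(4Q_j)}\lesssim\delta^{2/r}\norm{\nabla\zeta}_{L^{r'}(4Q_j)}$, the right-hand side is $O(\delta^{2/r-1}[u]_j\norm{\nabla\zeta}_{L^{r'}(4Q_j)})$. By the Hahn--Banach theorem, $u_0$ has a source $G_0$ that vanishes outside $4Q_j$ and satisfies $\delta^{1-2/r}\norm{G_0}_r\lesssim[u]_j$. Since $\abs{\sigma_{a_j}'}\asymp\delta^{-1}$ on $4Q_j$, we obtain
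\begin{equation*}
\norm{G_0}_{r,a_j}+\norm{E}_{r,a_j}\lesssim[u]_j.
\end{equation*}

Decompose $\widetilde\chi_j\nabla w=\nabla w_0+E'$ in the same way, where $\widetilde\chi_j$ is a cutoff in $3Q_j$ that equals one on $2Q_j$. The integral to be estimated is $\int_D\eta\,(\nabla u_0+E)\cdot(\nabla w_0+E')\,\di x$. The term $b(u_0,w_0)$ is $O(X(a_j)[u]_j[w]_j)$ by definition. Pull the other three terms back by $\sigma_{a_j}$. By Meyers' estimate and H\"older's inequality, they are $O(\norm{\eta\circ\sigma_{a_j}}_p[u]_j[w]_j)$, because $1/p+1/m+1/r\leq1$ and $r>m$.
\end{proof}

\subsection{Sources near the boundary}

\begin{lemma} \label{lemma:layer}
Let $u\in H_0^1(D)$ have a $\gamma_1$-source $G$ that vanishes outside $L_{\delta/2}$, with $\norm{G}_r\leq1$. Let $w\in H^1(D)$ have a $\gamma_2$-source $G'$, with $\norm{G'}_r+\norm{\partial_\theta w}_{L^\infty(\partial D)}\leq1$. Then
\begin{equation*}
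\abs{b(u,w)}\lesssim\delta^{\beta-3/r}\norm{Z}_p.
\end{equation*}
The same holds with $\gamma_1$ and $\gamma_2$ interchanged.
\end{lemma}
\begin{proof}
We first bound $u$ by Stampacchia's method. For $c\geq0$, let $u_c=(u-c)_+$ and $E_c=\{u>c\}\cap L_\delta$. Testing with $u_c$ gives $\norm{\nabla u_c}_2\lesssim\abs{E_c}^{1/2-1/r}$. Define $q>2$ by $2/q=1-3/r$. The Poincar\'e--Sobolev inequality in each $Q_j$ yields $\norm{u_c}_{L^q(L_\delta)}\lesssim\delta^{2/q}\norm{\nabla u_c}_2$. Thus
\begin{equation*}
\abs{E_{c'}}\lesssim\frac{\delta^2}{(c'-c)^q}\abs{E_c}^{q(1/2-1/r)},\qquad c'>c.
\end{equation*}
The last exponent exceeds one, so $\abs{E_c}=0$ for some $c\lesssim\delta^{2/q}$ by \cite[Lemme~4.1]{Stampacchia}. For this $c$ we have $\nabla u_c=0$, that is, $u\leq c$ in $D$. The same applies to $-u$, whence $\abs{u}\lesssim\delta^{1-3/r}$. Caccioppoli's inequality and the interior gradient estimate then give
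\begin{equation*}
[u]_j\lesssim\delta^{1-3/r}\qquad\text{and}\qquad\abs{\nabla u}\lesssim\delta^{1-3/r}\rho^{-1}\quad\text{in }D\setminus L_\delta.
\end{equation*}

Meyers' estimate gives $\norm{\nabla w}_m\lesssim1$, and hence $\sum_j\delta^2([w]_j/\delta)^m\lesssim1$. We now use H\"older's inequality with the exponents $p$, $m$ and $1/\beta$. Since $\sum_j\delta^2\lesssim\delta$, Lemma~\ref{lemma:box} and \eqref{eq:Z} yield
\begin{equation*}
\Bigl|\int_D\chi\eta\,\nabla u\cdot\nabla w\,\di x\Bigr|\lesssim\delta^{-3/r}\sum_j\delta^2Z(a_j)\frac{[w]_j}{\delta}\lesssim\delta^{\beta-3/r}\norm{Z}_p.
\end{equation*}
The part with $1-\chi$ obeys the same bound, because $\norm{\rho^{-1}}_{L^{1/\beta}(D\setminus L_\delta)}\lesssim\delta^{\beta-1}$.
\end{proof}

\section{A Carleman estimate} \label{sec:carleman}

In this section $\gamma\in\mathcal{G}(\lambda,M)$.

\begin{lemma} \label{lemma:ucp}
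For every $\varepsilon>0$ there are $n_0\in\N$ and $C_\varepsilon>0$, depending only on $\varepsilon$, $\lambda$ and $M$, with the following property. If $h=2^{-n_0}\delta$ and $G$ annihilates $\mathcal{N}_h(\gamma)$, then the potential $H$ of $G$ satisfies
\begin{equation*}
\norm{H}_{L^2(3Q_j)}\leq\varepsilon\norm{H}_{L^2(6Q_j)}+C_\varepsilon\delta\norm{G}_{L^2(6Q_j)}.
\end{equation*}
\end{lemma}
\begin{proof}
Suppose not, and take counterexamples with $n_0\to\infty$ and $C_\varepsilon\to\infty$. The conformal coordinates $((\theta-j\delta)/\delta,d/\delta)$ map $AQ_j$ onto $R_A=(-A,A)\times(0,A)$ and preserve the form of the equation. After normalising, we obtain $H_n=(V_n,W_n)$ and coefficients $\gamma_n$ such that
\begin{equation*}
\norm{H_n}_{L^2(R_6)}=1,\qquad\norm{H_n}_{L^2(R_3)}\gtrsim\varepsilon,\qquad\norm{\gamma_n\nabla V_n+\nabla^\perp W_n}_{L^2(R_6)}\to0.
\end{equation*}
On the bottom side, $V_n$ vanishes and $W_n$ has zero mean on each interval of a partition whose mesh tends to zero.

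By \eqref{eq:Cacc}, a subsequence converges to some $H$ weakly in $H^1(R_5)$, and strongly in $L^2$ both in $R_5$ and on its bottom side. The trace of $H$ on that side is zero. By \eqref{eq:class}, we may also assume that $\gamma_n$ converges locally uniformly. Thus $\Dop H=0$ for the limiting coefficient, and $H=0$ by unique continuation. This contradicts the lower bound on $R_3$.
\end{proof}

Let $S$ run through the squares of the grid $\delta\mathbb{Z}^2$. For $1<q<\infty$, set
\begin{equation*}
\tnorm{G}_q=\Bigl(\sum_S\delta^{2-q}\norm{G}_{L^2(S\cap D)}^q\Bigr)^{1/q}.
\end{equation*}
The norms $\tnorm{\,\cdot\,}_8$ and $\tnorm{\,\cdot\,}_{8/7}$ are dual to each other, and
\begin{equation} \label{eq:amalgam}
\norm{G}_{8/7}\leq\tnorm{G}_{8/7},\qquad\norm{G}_2\leq\delta^{-3/4}\tnorm{G}_{8/7}.
\end{equation}

\begin{proposition} \label{prop:carleman}
There are $\tau\geq1$ and $n_0\in\N$, depending only on $\lambda$ and $M$, with the following property. Let $h=2^{-n_0}\delta$, let $k\in\C$ satisfy $\abs{k}=\tau/\delta$, and let $\varphi(z)=\redel(kz)$. If $G$ annihilates $\mathcal{N}_h(\gamma)$, then its potential satisfies
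\begin{equation*}
\norm{\e^{\varphi}H}_2\lesssim\tnorm{\e^\varphi G}_{8/7}.
\end{equation*}
\end{proposition}
\begin{proof}
In this proof $\norm{\,\cdot\,}$ and $\tnorm{\,\cdot\,}$ carry the exponent $8/7$. Let $N=\e^{kz}(1-\chi)\widehat{H}$ and $\omega=\e^{kz-\overline{kz}}$, so that $\abs{\omega}=1$ and $\dbar\omega=-\overline{k}\omega$. By \eqref{eq:Vekua},
\begin{equation*}
g:=\dbar N-\kappa\omega\overline{N}\qquad\text{satisfies}\qquad\abs{g}\lesssim\e^\varphi\bigl(\abs{G}+\delta^{-1}1_{L_{2\delta}}\abs{H}\bigr).
\end{equation*}
For compactly supported functions in $D$, the inequalities of Hardy and Calder\'on--Zygmund give $\norm{N/\rho}\lesssim\norm{\nabla N}\lesssim\norm{\dbar N}$. In particular, $\norm{\nabla N}\lesssim\norm{g}+\norm{N/\rho}$. We apply the same inequalities to $N_1=N+\kappa\omega\overline{N}/\overline{k}$, for which
\begin{equation*}
\dbar N_1=g+\omega\,\dbar(\kappa\overline{N})/\overline{k}.
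\end{equation*}
Since $\abs{k}\rho\gtrsim\tau$ on the support of $N$, it follows that
\begin{equation*}
\norm{N/\rho}\lesssim\norm{g}+\tau^{-1}\bigl(\norm{N/\rho}+\norm{\nabla N}\bigr).
\end{equation*}
So far the constants do not depend on $\tau$. We fix $\tau$ large enough for the last terms to be absorbed, and obtain
\begin{equation} \label{eq:inner}
\norm{N/\rho}+\norm{\nabla N}\lesssim\tnorm{\e^\varphi G}+J,\qquad J=\delta^{-1}\tnorm{1_{L_{3\delta}}\e^\varphi H}.
\end{equation}

The embedding $W^{1,8/7}\subset L^2$ on each grid square shows that $J'=\delta^{-1}\tnorm{1_{L_{6\delta}\setminus L_{3\delta}}\e^\varphi H}$ is bounded by a constant times the left-hand side of \eqref{eq:inner}. Now that $\tau$ is fixed, $\e^\varphi$ varies by a bounded factor on each $6Q_j$. Summing the estimate of Lemma~\ref{lemma:ucp} over $j$ therefore gives
\begin{equation*}
J\lesssim\varepsilon(J+J')+C_\varepsilon\tnorm{\e^\varphi G}\lesssim\varepsilon J+(\varepsilon+C_\varepsilon)\tnorm{\e^\varphi G}.
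\end{equation*}
A small $\varepsilon$, which determines $n_0$, yields $J\lesssim\tnorm{\e^\varphi G}$. Finally, $\norm{N}_2\lesssim\norm{\nabla N}$ by Sobolev's inequality, and $\norm{1_{L_{3\delta}}\e^\varphi H}_2\leq J$ by \eqref{eq:amalgam}.
\end{proof}

From now on $\tau$ and $n_0$ are fixed, and we write $h=2^{-n_0}\delta$ and $R=\tau/\delta$.

\section{An interior estimate} \label{sec:interior}

Fix $y\in D$, and let $U$ be the disk with centre $y$ and radius $\rho(y)/16$. Its concentric dilates are denoted by $2U$, $3U$ and $4U$. In this section the implied constants, and the required smallness of $\delta$, may also depend on a lower bound for $\rho(y)$. We assume in particular that $4U\cap L_{6\delta}=\emptyset$. Constants written $C_\delta$ may depend on $\delta$ as well. Let $\varphi_k(z)=\redel(k(z-y))$.

By \eqref{eq:Vekua}, the function $N=\e^{k(z-y)}\widehat{H}$ satisfies $\abs{\dbar N}\lesssim\abs{N}+\e^{\varphi_k}\abs{\Dop H}$ in $2U$. Interior estimates for $\dbar$ thus give, uniformly in $k$,
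\begin{equation} \label{eq:pointwise}
\sup_U\e^{\varphi_k}\abs{H}\lesssim\norm{\e^{\varphi_k}H}_{L^2(2U)}+\norm{\e^{\varphi_k}\Dop H}_{L^8(2U)}.
\end{equation}

\subsection{Solutions with exponential growth}

\begin{lemma} \label{lemma:exp}
Let $v\in\mathcal{N}_h(\gamma_1)$, and let $H$ be the potential of $\eta\nabla v$ with respect to $\gamma_2$. For every $k$ with $\abs{k}=R$,
\begin{equation*}
\abs{H(y)}\lesssim\bigl(\delta^{1/12}\norm{Z}_p+C_\delta\dat_h\bigr)\,\tnorm{1_{D\setminus2U}\,\e^{-\varphi_k}\nabla v}_8.
\end{equation*}
\end{lemma}
\begin{proof}
Here $\Dop$ and all potentials refer to $\gamma_2$. Put $\xi=\gamma_1^{1/2}\e^{-k(z-y)}\partial v$. Then $\abs{\xi}\asymp\e^{-\varphi_k}\abs{\nabla v}$, and $\abs{\dbar\xi}\lesssim\abs{\xi}/\rho$ by \eqref{eq:Vekua2}. In $4U$, the function $\xi$ is therefore a holomorphic function times the exponential of a bounded Cauchy transform. The maximum principle gives $\sup_{2U}\abs{\xi}\lesssim\norm{\xi}_{L^2(4U\setminus3U)}$. It is thus enough to prove the lemma without the factor $1_{D\setminus2U}$, and we normalise $\tnorm{\e^{-\varphi_k}\nabla v}_8=1$. Interior estimates for $\dbar$ on disks of radius comparable to $\rho$ then yield
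\begin{equation} \label{eq:xi}
\norm{\xi}_{L^8(D\setminus L_\delta)}+\norm{\rho\nabla\xi}_{L^8(D\setminus L_\delta)}\lesssim1.
\end{equation}
We make three corrections to $H$ before applying Proposition~\ref{prop:carleman}.

\emph{The boundary layer.} Consider the $\gamma_2$-solutions $w\in H^1(4Q_j)$ whose trace is linear in $\theta$ on each arc of $\mathcal{P}_h$ in the base. Since $h\asymp\delta$, the trace theorem gives $[w]_j\lesssim\norm{\nabla w}_{L^2(4Q_j)}$, and likewise for $v$. By Lemma~\ref{lemma:box} and the Riesz representation theorem, there is a field $G_j$, vanishing outside $4Q_j$, such that
\begin{equation} \label{eq:Gj}
\norm{G_j}_2\lesssim Z(a_j)\norm{\nabla v}_{L^2(4Q_j)}\qquad\text{and}\qquad\int_{4Q_j}(\chi_j\eta\nabla v-G_j)\cdot\nabla w\,\di x=0
\end{equation}
for all such $w$.

Write $\chi_j\eta\nabla v-G_j=\Dop H_j$ in $4Q_j$, where $H_j=(V_j,W_j)$ and $V_j\in H^1_0(4Q_j)$. As in \eqref{eq:Green}, the orthogonality means that $\oint W_j\,\di w=0$ along $\partial(4Q_j)$. The trace of $w$ is arbitrary on the three sides inside $D$. Hence, after subtracting a constant, $W_j$ vanishes on these sides and has zero mean on each arc of the base. The zero extension of $H_j$ is therefore the potential of $\chi_j\eta\nabla v-G_j$ in $D$, and this field annihilates $\mathcal{N}_h(\gamma_2)$.

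\emph{The data.} Choose $w_0\in\mathcal{N}_h(\gamma_2)$ so that $\eta\nabla v-\gamma_2\nabla w_0$ annihilates $\mathcal{N}_h(\gamma_2)$. Then
\begin{equation*}
\norm{\nabla w_0}_2\lesssim\dat_h\norm{\nabla v}_2\leq C_\delta\dat_h.
\end{equation*}
Let $H_0$ be the potential of $\gamma_2\nabla w_0$. Interior regularity gives $\abs{H_0}+\abs{\nabla w_0}\leq C_\delta\dat_h$ in $2U$.

\emph{The interior.} Let $\psi=(1-\chi)\eta(\gamma_1\gamma_2)^{-1/2}$, so that $\abs{\psi}+\rho\abs{\nabla\psi}\lesssim Z$. Define a compactly supported pair $H_*$ by
\begin{equation*}
\widehat{H}_*=\overline{k}^{\,-1}\,\e^{\overline{k(z-y)}}\,\psi\,\overline{\xi}.
\end{equation*}
When $\dbar$ falls on the exponential, it produces $\frac12\gamma_2^{-1/2}(1-\chi)\eta\nabla v$, because $\nabla v=2\overline{\partial v}$. By \eqref{eq:Vekua}, the remainder $E=(1-\chi)\eta\nabla v-\Dop H_*$ satisfies
\begin{equation} \label{eq:E}
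\e^{-\varphi_k}\abs{E}\lesssim1_{D\setminus L_\delta}\,\frac{\delta}{\rho}\,Z\,\bigl(\abs{\xi}+\rho\abs{\nabla\xi}\bigr).
\end{equation}
Moreover, $\abs{H_*(y)}\lesssim\delta\norm{Z}_p$.

Altogether, $H'=H-\sum_jH_j-H_0-H_*$ is the potential of
\begin{equation*}
G'=E+\sum_jG_j-\gamma_2\nabla w_0,
\end{equation*}
and $G'$ annihilates $\mathcal{N}_h(\gamma_2)$. We have $\frac1p+\frac18+\frac1{12}\leq\frac78$, as well as $\norm{\delta/\rho}_{L^{12}(D\setminus L_\delta)}\lesssim\delta^{1/12}$ and $\sum_j\delta^2\lesssim\delta$. Also, $Z$ and $\rho$ vary by bounded factors on $(S\cap D)\setminus L_\delta$ for each grid square $S$. H\"older's inequality, \eqref{eq:Z} and \eqref{eq:xi}--\eqref{eq:E} therefore give
\begin{equation*}
\tnorm{\e^{-\varphi_k}G'}_{8/7}+\norm{\e^{-\varphi_k}G'}_{L^8(2U)}\lesssim\delta^{1/12}\norm{Z}_p+C_\delta\dat_h.
\end{equation*}
By Proposition~\ref{prop:carleman} and \eqref{eq:pointwise}, both used with $-k$, the same bound holds for $\abs{H'(y)}$. Since $H_j(y)=0$ for all $j$, the proof is complete.
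\end{proof}

\subsection{Patching over all directions}

\begin{lemma} \label{lemma:patch}
Let $\gamma\in\mathcal{G}(\lambda,M)$, and let $\ell$ be a linear functional on $\mathcal{N}_h(\gamma)$ such that
\begin{equation*}
\abs{\ell(v)}\leq\tnorm{1_{D\setminus2U}\,\e^{-\varphi_k}\nabla v}_8
\end{equation*}
for all $v\in\mathcal{N}_h(\gamma)$ and all $k$ with $\abs{k}=R$. Then $\abs{\ell(v)}\lesssim\norm{\partial_\theta v}_{L^\infty(\partial D)}$.
\end{lemma}
\begin{proof}
Let $J=\lceil R\rceil$ and $\alpha_i=2\pi i/J$, with the index $i$ taken modulo $J$. Let $\phi_i$ be the function $\varphi_k$ for $k=R\e^{-\I\alpha_i}$, that is,
\begin{equation*}
\phi_i(z)=R\abs{z-y}\cos\bigl(\arg(z-y)-\alpha_i\bigr).
\end{equation*}
Note that $\abs{\phi_{i+1}-\phi_i}\lesssim1$ in $D$. By the Hahn--Banach theorem there are fields $\Gamma_i$, vanishing in $2U$, with
\begin{equation*}
\tnorm{\e^{\phi_i}\Gamma_i}_{8/7}\leq1\qquad\text{and}\qquad\ell(v)=\int_D\Gamma_i\cdot\nabla v\,\di x,\quad v\in\mathcal{N}_h(\gamma).
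\end{equation*}
All differences of these fields annihilate $\mathcal{N}_h(\gamma)$. Let $P_i$ be the potential of $\Gamma_i-\Gamma_0$. Then $Y_i=P_{i+1}-P_i$ is the potential of $\Gamma_{i+1}-\Gamma_i$, so Proposition~\ref{prop:carleman} and \eqref{eq:pointwise} give
\begin{equation} \label{eq:Y}
\norm{\e^{\phi_i}Y_i}_2+\sup_U\e^{\phi_i}\abs{Y_i}\lesssim1.
\end{equation}
By \eqref{eq:amalgam}, \eqref{eq:Cacc} with $\omega=\e^{\phi_i}$, and the trace theorem, we also have
\begin{equation} \label{eq:Y2}
\norm{\e^{\phi_i}\Gamma_i}_2+\norm{\e^{\phi_i}Y_i}_{L^2(\partial D)}\lesssim R.
\end{equation}

Let $\{\omega_i\}$ be the partition of unity formed by the hat functions of $\arg(z-y)$ with the nodes $\alpha_i$, and put $P=\sum_i\omega_iP_i$. In the sector $\Sigma_i=\{\alpha_i\leq\arg(z-y)<\alpha_{i+1}\}$ we have $P=P_i+\omega_{i+1}Y_i$. Hence
\begin{equation*}
\Dop P=\sum_i\omega_i\Gamma_i-\Gamma_0+E,\qquad\text{where}\quad\abs{E}\lesssim\frac{R\abs{Y_i}}{\abs{z-y}}\ \text{ in }\Sigma_i.
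\end{equation*}
The first component of $P$ vanishes on $\partial D$; we denote the second by $W$. Away from $y$ the pair $P$ is of class $H^1$. Near $y$ it is bounded and of class $W^{1,1}$, while $v$ is $C^1$. So \eqref{eq:Green} applies to $P$ and gives
\begin{equation} \label{eq:ell}
\ell(v)=\int_D\Bigl(\sum_i\omega_i\Gamma_i+E\Bigr)\cdot\nabla v\,\di x-\int_{\partial D}W\partial_\theta v\,\di\theta.
\end{equation}

Let $\norm{\partial_\theta v}_{L^\infty(\partial D)}\leq1$, so that $\norm{\nabla v}_2+\sup_U\abs{\nabla v}\lesssim1$. For large $R$, we have $\phi_i\geq R\abs{z-y}/2$ in $\Sigma_i$ and in any fixed number of neighbouring sectors. By \eqref{eq:Y}, the contribution of $U$ to \eqref{eq:ell} is at most a constant times
\begin{equation*}
\int_{\R^2}\frac{R\,\e^{-R\abs{z-y}/2}}{\abs{z-y}}\,\di x=4\pi.
\end{equation*}
By \eqref{eq:Y} and \eqref{eq:Y2}, the contribution of $D\setminus U$ is $O(R^2\e^{-cR})$, where $c=\rho(y)/32$.

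For the boundary term, note that each arc $I$ of $\mathcal{P}_h$ meets a bounded number of consecutive sectors, since $h\asymp1/R$. Let $\Sigma_i$ be one of them. On $I$, the function $\partial_\theta v$ is constant and the second component of $P_i$ has zero mean. In the integral over $I$ we may therefore replace $P$ by $P-P_i$. On $I$, this difference is bounded by the sum of $\abs{Y_{i'}}$ over $\abs{i'-i}\lesssim1$. By \eqref{eq:Y2}, the whole boundary term is $O(R^2\e^{-cR})$ as well. Thus $\abs{\ell(v)}\lesssim1$.
\end{proof}

Both components of $H(y)$ in Lemma~\ref{lemma:exp} are linear functionals of $v$ that do not depend on $k$. Combining the two lemmas gives the following.

\begin{proposition} \label{prop:interior}
Let $v\in\mathcal{N}_h(\gamma_1)$, and let $H$ be the potential of $\eta\nabla v$ with respect to $\gamma_2$. For small $\delta$, and uniformly for $y$ in any compact subset of $D$,
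\begin{equation*}
\abs{H(y)}\lesssim\bigl(\delta^{1/12}\norm{Z}_p+C_\delta\dat_h\bigr)\norm{\partial_\theta v}_{L^\infty(\partial D)}.
\end{equation*}
\end{proposition}

\section{Proof of Theorem~\ref{thm:main1}} \label{sec:proof}

\subsection{The estimate at the origin}

\begin{proposition} \label{prop:origin}
For every $\varepsilon>0$ there are a dyadic $h$ and $C>0$, depending only on $\varepsilon$, $\lambda$ and $M$, such that
\begin{equation*}
X(0)+\abs{\eta(0)}\leq C\dat_h+\varepsilon\norm{Z}_p.
\end{equation*}
\end{proposition}
\begin{proof}
Suppose not. By \eqref{eq:Z}, there is then a sequence $(\gamma_{1,n},\gamma_{2,n},\eta_n)$ such that
\begin{equation} \label{eq:contra}
\norm{Z_n}_p=1,\qquad X_n(0)+\abs{\eta_n(0)}\geq\varepsilon,\qquad\dat_{h,n}\to0\ \text{ for every }h.
\end{equation}
We pass to subsequences without further mention. By \eqref{eq:class} and \eqref{eq:Z}, we may assume that $\gamma_{i,n}\to\gamma_i$ and $\eta_n\to\eta$ locally uniformly.

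\emph{Step 1: $\eta=0$.} Let $f$ be a step current, let $v_n=v_f^{\gamma_{1,n}}$, and let $H_n=(V_n,W_n)$ be the potential of $\eta_n\nabla v_n$ with respect to $\gamma_{2,n}$. The energy estimate and dominated convergence give $\nabla v_n\to\nabla v_f^{\gamma_1}$ in $L^2(D)$. Letting first $n\to\infty$ and then $\delta\to0$ in Proposition~\ref{prop:interior}, we find that $H_n\to0$ locally uniformly. By \eqref{eq:Cacc}, $\nabla H_n\to0$ weakly in $L^2_{\textup{loc}}(D)$, and hence $\eta\nabla v_f^{\gamma_1}=0$. If $f\neq0$, unique continuation prevents $\nabla v_f^{\gamma_1}$ from vanishing in an open set. Thus $\eta=0$.

It follows that $\eta_n\to0$ in $L^q(D)$ for all $q<p$. By \eqref{eq:Cacc}, also $\nabla V_n\to0$ strongly in $L^2_{\textup{loc}}(D)$.

\emph{Step 2: one solution and one source.} Let $v_n$ be as above, and let $w_n\in H^1_0(D)$ have $\gamma_{2,n}$-sources $G_n$ that are bounded in $L^r(D)$. We claim that
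\begin{equation} \label{eq:step2}
b_n(v_n,w_n)\to0.
\end{equation}
Split $G_n$ into its parts in $L_{\delta/2}$ and in $D\setminus L_{\delta/2}$. By Lemma~\ref{lemma:layer}, the first part contributes $O(\delta^{\beta-3/r})$, uniformly in $n$. The second part contributes $\int_{D\setminus L_{\delta/2}}G_n\cdot\nabla V_n\,\di x$, which tends to zero by Step~1. Since $\beta>3/r$ and $\delta$ is arbitrary, \eqref{eq:step2} follows.

\emph{Step 3: two sources.} Let $u_n,w_n\in H_0^1(D)$ have a $\gamma_{1,n}$-source and a $\gamma_{2,n}$-source, respectively, of $L^r$ norm at most one. We show that $b_n(u_n,w_n)\to0$. By Lemma~\ref{lemma:layer} we may assume, with an arbitrarily small error, that the source of $u_n$ vanishes in $L_{8\delta}$ for a fixed $\delta$. Since $\eta_n\to0$ locally uniformly, it suffices to show for each $j$ that
\begin{equation} \label{eq:step3}
\int_D\chi_j\eta_n\nabla u_n\cdot\nabla w_n\,\di x\to0.
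\end{equation}
We may assume that $u_n\to u$ weakly in $H_0^1(D)$. Then $u$ is a $\gamma_1$-solution in $L_{8\delta}$. Caccioppoli's inequality for $u_n-u$ shows that $\nabla u_n\to\nabla u$ in $L^2(4Q_j)$.

We claim that $\nabla u$ lies in the $L^2(4Q_j)$ closure of the fields $\nabla v_f^{\gamma_1}$, where $f$ ranges over the step currents that vanish on the base of $5Q_j$. Let $G$ vanish outside $4Q_j$ and be orthogonal to all these fields, and let $(V,W)$ be its potential with respect to $\gamma_1$. By \eqref{eq:Green}, $W$ is constant on the part of $\partial D$ outside the base of $5Q_j$. After subtracting this constant, $(V,W)=0$ in $D\setminus\overline{4Q_j}$ by unique continuation. Since $u$ is a solution in $8Q_j$ and vanishes on $\partial D$, we get $\int_D(\gamma_1\nabla V+\nabla^\perp W)\cdot\nabla u\,\di x=0$. This proves the claim.

Given $\varepsilon'>0$, we can thus choose such an $f$ for which $v_n=v_f^{\gamma_{1,n}}$ satisfies $[u_n-v_n]_j\leq\varepsilon'$ for large $n$. By Lemma~\ref{lemma:box} and \eqref{eq:Z}, replacing $u_n$ by $v_n$ in \eqref{eq:step3} causes an error of at most $C_\delta\varepsilon'$. What remains is
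\begin{equation*}
\int_D\chi_j\eta_n\nabla v_n\cdot\nabla w_n\,\di x=b_n(v_n,\chi_jw_n)-\int_D\eta_nw_n\nabla\chi_j\cdot\nabla v_n\,\di x.
\end{equation*}
The proof of Lemma~\ref{lemma:box} shows that the functions $\chi_jw_n$ have sources bounded in $L^r(D)$. So the first term tends to zero by \eqref{eq:step2}. The second tends to zero because $\nabla v_n$ is bounded in $L^m(D)$, $w_n$ is bounded in every $L^q(D)$ with $q<\infty$, $\eta_n\to0$ in $L^q(D)$ for $q<p$, and $\beta>0$. This proves \eqref{eq:step3}.

Choosing $u_n$ and $w_n$ to almost attain the supremum $X_n(0)$, we see that $X_n(0)+\abs{\eta_n(0)}\to0$ along a subsequence. This contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Schatten norms and M\"obius translates}

For a current $f$, let $f^a=\abs{\sigma_a'}(f\circ\sigma_a)$.

\begin{lemma} \label{lemma:schatten}
For step currents $f$ and $g$, and $2\leq s\leq\infty$, there is $C=C(f,g,s)$ such that
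\begin{equation*}
\bigl\|a\mapsto\inner{Af^a,g^a}\bigr\|_s\leq C\norm{A}_{\mathscr{S}_s}
\end{equation*}
for every operator $A$ for which the right-hand side is finite.
\end{lemma}
\begin{proof}
The implied constants in this proof depend on $f$ and $g$. On $\partial D$ we use the homogeneous Sobolev norms, defined by the powers of $\abs{\partial_\theta}$. The case $s=\infty$ holds because $f\mapsto f^a$ is an isometry of $H^{-1/2}_\diamond(\partial D)$.

Let $s=2$. Take $\zeta\in L^2_\diamond(\partial D)$, and denote its harmonic extension by the same letter. Since $f\in H^{1/4}_\diamond(\partial D)$, a Fourier expansion and the conformal invariance of the Dirichlet integral give
\begin{equation*}
\abs{\inner{f^a,\zeta}}^2=\abs{\inner{f,\zeta\circ\sigma_a}}^2\lesssim\int_D\abs{\nabla(\zeta\circ\sigma_a)}^2\rho^{3/2}\,\di x=\int_D\abs{\nabla\zeta(z)}^2\frac{\rho(a)^{3/2}\rho(z)^{3/2}}{\abs{1-\overline{a}z}^3}\,\di x.
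\end{equation*}
By \cite[Theorem~1.7]{HKZ}, $\int_D\rho(a)^{1/2}\abs{1-\overline{a}z}^{-3}\,\di a\lesssim\rho(z)^{-1/2}$, where $\di a$ is the area measure. Hence
\begin{equation*}
\int_D\abs{\inner{f^a,\zeta}}^2\,\frac{\di a}{\rho(a)}\lesssim\int_D\abs{\nabla\zeta}^2\rho\,\di x\lesssim\norm{\zeta}_{L^2(\partial D)}^2.
\end{equation*}
We apply this to $\zeta=A^*\zeta_i$, where $\{\zeta_i\}$ is an orthonormal basis of $L^2_\diamond(\partial D)$, and sum over $i$. This gives
\begin{equation*}
\int_D\norm{Af^a}_{L^2(\partial D)}^2\,\frac{\di a}{\rho(a)}\lesssim\norm{A}_{\mathscr{S}_2}^2.
\end{equation*}
The case $s=2$ follows since $\norm{g^a}_{L^2(\partial D)}^2\lesssim\rho(a)^{-1}$.

For the remaining $s$, apply complex interpolation to the analytic family of maps
\begin{equation*}
B\mapsto\bigl(a\mapsto\inner{\abs{\partial_\theta}^{-t}B\abs{\partial_\theta}^{-t}f^a,g^a}\bigr),\qquad0\leq\redel t\leq\tfrac12,
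\end{equation*}
acting on operators $B$ on $L^2_\diamond(\partial D)$. Imaginary powers of $\abs{\partial_\theta}$ are unitary, so the two cases above are the required bounds on the edges of the strip. At $t=\frac12-\frac1s$ we obtain the claim.
\end{proof}

\subsection{Conclusion of the proof}

The conductivities $\gamma_i\circ\sigma_a$ belong to $\mathcal{G}(\lambda,CM)$, with $C$ independent of $a$. We apply Proposition~\ref{prop:origin} to them and to $\eta\circ\sigma_a$. Let $\mathcal{B}$ be a basis for the step currents on the resulting partition $\mathcal{P}_h$. The transformed $\dat_h$ is bounded by a constant times the largest entry of its matrix in this basis. By conformal invariance, the entries are $\inner{(T\eta)f^a,g^a}$ for $f,g\in\mathcal{B}$. Therefore
\begin{equation} \label{eq:ata}
X(a)+\abs{\eta(a)}\leq C_\varepsilon\sum_{f,g\in\mathcal{B}}\abs{\inner{(T\eta)f^a,g^a}}+\varepsilon\norm{Z\circ\sigma_a}_p,\qquad a\in D.
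\end{equation}

For a function $\psi$ on $D$, the quantity $\pi^{-1}\norm{\psi\circ\sigma_a}_p^p$ is the Berezin transform of $\abs{\psi}^p$ at $a$. This transform is bounded on $L^q(D)$ for $1<q\leq\infty$ \cite[Chapter~2]{HKZ}. Since $s\geq2>p$, it follows that
\begin{equation*}
\bigl\|a\mapsto\norm{\psi\circ\sigma_a}_p\bigr\|_s\leq C\norm{\psi}_s,
\end{equation*}
with $C$ independent of $\varepsilon$. We use this first for $\psi=Z$ and then for $\psi=\eta^*$. Taking $L^s(D)$ norms in \eqref{eq:ata} and applying Lemma~\ref{lemma:schatten} thus gives
\begin{equation*}
\norm{X}_s+\norm{\eta}_s\leq C_\varepsilon\norm{T\eta}_{\mathscr{S}_s}+C\varepsilon\bigl(\norm{X}_s+\norm{\eta^*}_s\bigr).
\end{equation*}
The norm $\norm{X}_s$ is finite because $\eta$ is bounded, so for small $\varepsilon$ it can be absorbed into the left-hand side. Renaming $\varepsilon$ yields \eqref{eq:main}. \hfill\qed

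\begin{thebibliography}{99}

\bibitem{Alessandrini88}
G.~Alessandrini. Stable determination of conductivity by boundary measurements. \emph{Appl. Anal.}, 27:153--172, 1988.

\bibitem{AV}
G.~Alessandrini and S.~Vessella. Lipschitz stability for the inverse conductivity problem. \emph{Adv. in Appl. Math.}, 35:207--241, 2005.

\bibitem{AIM}
K.~Astala, T.~Iwaniec, and G.~Martin. \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}. Princeton University Press, 2009.

\bibitem{Astala}
K.~Astala and L.~P\"aiv\"arinta. Calder\'on's inverse conductivity problem in the plane. \emph{Ann. of Math.}, 163:265--299, 2006.

\bibitem{Berenstein}
C.~A. Berenstein and E.~Casadio Tarabusi. Integral geometry in hyperbolic spaces and electrical impedance tomography. \emph{SIAM J. Appl. Math.}, 56:755--764, 1996.

\bibitem{Bisch}
J.~Bisch, M.~Hirvensalo, and N.~Hyv\"onen. Continuity of the linearized forward map of electrical impedance tomography from square-integrable perturbations to Hilbert--Schmidt operators. arXiv:2409.10671, 2024.

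\bibitem{Bourgeois}
L.~Bourgeois. A remark on Lipschitz stability for inverse problems. \emph{C. R. Math. Acad. Sci. Paris}, 351:187--190, 2013.

\bibitem{Brown}
R.~M. Brown and G.~Uhlmann. Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions. \emph{Comm. Partial Differential Equations}, 22:1009--1027, 1997.

\bibitem{Calderon}
A.~P. Calder\'on. On an inverse boundary value problem. In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., 1980.

\bibitem{GHH}
H.~Garde, M.~Hirvensalo, and N.~Hyv\"onen. Infinite-dimensional Lipschitz stability in the Calder\'on problem and general Zernike bases. arXiv:2502.16264, 2025.

\bibitem{GH24}
H.~Garde and N.~Hyv\"onen. Linearised Calder\'on problem: Reconstruction and Lipschitz stability for infinite-dimensional spaces of unbounded perturbations. arXiv:2204.10164, 2022.

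\bibitem{GH26}
H.~Garde and N.~Hyv\"onen. Sharp exhaustive Lipschitz stability for a linearized Calder\'on problem. arXiv:2612.07951, 2026.

\bibitem{Harrach}
B.~Harrach. Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes. \emph{Inverse Problems}, 35:024005, 2019.

\bibitem{HKZ}
H.~Hedenmalm, B.~Korenblum, and K.~Zhu. \emph{Theory of Bergman spaces}. Springer, 2000.

\bibitem{LNV}
E.~L. Lakshtanov, R.~G. Novikov, and B.~R. Vainberg. A global Riemann--Hilbert problem for two-dimensional inverse scattering at fixed energy. \emph{Rend. Istit. Mat. Univ. Trieste}, 48:21--47, 2016.

\bibitem{Lax}
P.~D. Lax. A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations. \emph{Comm. Pure Appl. Math.}, 9:747--766, 1956.

\bibitem{Lionheart}
W.~R.~B. Lionheart. Explicit diagonalization of the linearized Calder\'on problem on the disk: multiplicity normalization and exponential spectral attenuation. arXiv:2609.23740, 2026.

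\bibitem{Luecking}
D.~H. Luecking. Trace ideal criteria for Toeplitz operators. \emph{J. Funct. Anal.}, 73:345--368, 1987.

\bibitem{Mandache}
N.~Mandache. Exponential instability in an inverse problem for the Schr\"odinger equation. \emph{Inverse Problems}, 17:1435--1444, 2001.

\bibitem{Meyers}
N.~G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa}, 17:189--206, 1963.

\bibitem{Nachman}
A.~I. Nachman. Global uniqueness for a two-dimensional inverse boundary value problem. \emph{Ann. of Math.}, 143:71--96, 1996.

\bibitem{Polya}
G.~P\'olya. Untersuchungen \"uber L\"ucken und Singularit\"aten von Potenzreihen. \emph{Math. Z.}, 29:549--640, 1929.

\bibitem{Pommerenke}
C.~Pommerenke. \emph{Boundary behaviour of conformal maps}. Springer, 1992.

\bibitem{Stampacchia}
G.~Stampacchia. Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. \emph{Ann. Inst. Fourier}, 15:189--258, 1965.

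\bibitem{SU87}
J.~Sylvester and G.~Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.}, 125:153--169, 1987.

\bibitem{SU88}
J.~Sylvester and G.~Uhlmann. Inverse boundary value problems at the boundary---continuous dependence. \emph{Comm. Pure Appl. Math.}, 41:197--219, 1988.

\end{thebibliography}

\end{document}
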